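\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\hV}{\widehat V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Asymptotic behaviour for the aggregation equation]{On the asymptotic behaviour of solutions to the\\ aggregation equation with short-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

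\begin{abstract}
We study how solutions of the aggregation equation spread when the interaction potential is integrable and positive definite. The potential may be attractive at some distances. We show that, in every dimension, solutions approach the Barenblatt solution of the quadratic porous medium equation, as predicted by Leverentz, Topaz and Bernoff. For a class which contains the Morse, Gaussian and Bessel potentials, the Wasserstein distance from the Barenblatt solution stays bounded for all times. This rate is optimal for general data.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the large time behaviour of the nonlocal transport problem
\begin{equation}\label{agg}
\begin{cases}
\rho_t=\dv(\rho\,\nabla V*\rho) & \text{in }\R^d\times(0,\infty)\,,\\
\rho=\rho_0 & \text{on }\R^d\times\{0\}\,.
\end{cases}
\end{equation}
Here $d\ge1$, the datum $\rho_0$ is a bounded probability density with finite second moment, and the potential $V$ is even and \emph{integrable}, with positive integral. After a change of the time unit, $\int V=1$. The model case in the theory of swarming is the attractive--repulsive Morse potential
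\begin{equation}\label{morse}
V(x)=c\,\big(e^{-|x|}-\beta L\,e^{-|x|/L}\big)\,,\qquad \beta\ge0\,,\quad c,L>0\,.
\end{equation}
The Bessel kernel of $(1-\Delta)^{-1}$ gives Brinkman's law and, for $d=2$, the mean field model of superconducting vortices of \cite{CRS}. Gaussian potentials occur in particle methods for diffusion.

\smallskip
If $V$ is replaced by the Dirac mass, \eqref{agg} becomes the porous medium equation
\begin{equation}\label{pme}
\rho_t=\dv(\rho\nabla\rho)\,.
\end{equation}
Its solutions of unit mass approach the Barenblatt solution
\begin{equation}\label{bar}
\cB(t)=B_{R(t)}\,,\qquad B_R(x)=R^{-d}B(x/R)\,,\qquad B(y)=\tfrac12\,(r_0^2-|y|^2)_+\,,
\end{equation}
where $R(t)=(1+(d+2)t)^{1/(d+2)}$ and $r_0$ is fixed by $\int B=1$. Convergence goes back to \cite{FK}, and sharp rates were found in \cite{CT,DD,O}. For \eqref{agg}, self-similar asymptotics are known for the Newtonian potential \cite{BLL} and for more singular Riesz potentials \cite{CV}. In those cases the equation itself is scale invariant.

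An integrable potential has an intrinsic length, and the invariance is lost. In 2009 Leverentz, Topaz and Bernoff \cite{LTB} predicted, on the basis of a long-wave expansion and of simulations in dimension one, that spreading swarms nevertheless approach \eqref{bar}. For the Morse potential their spreading regime is $\beta<1$, $\beta L^2<1$. To our knowledge the prediction has remained unproved, even in this case.

The closest rigorous results concern the nonlocal-to-local limit. There $V$ is replaced by $V_\varepsilon=\varepsilon^{-d}V(\cdot/\varepsilon)$, and one proves convergence to \eqref{pme} on bounded time intervals as $\varepsilon\to0$, typically for $V=\omega*\omega$ with $\omega\ge0$. We refer to \cite{Oe,LM,CCP,BE}, and to \cite{CGS,KP} and their bibliographies for rates and for particle systems. The function $\varepsilon^{-d}\rho(x/\varepsilon,t/\varepsilon^{d+2})$ does solve \eqref{agg} with potential $V_\varepsilon$. However, its initial datum tends to a Dirac mass, with unbounded energy and entropy, so that those results do not apply.

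\smallskip
Our purpose is to prove the prediction of \cite{LTB} for positive definite potentials, in every dimension and with no smallness or symmetry condition on the datum. We treat two classes.
\begin{enumerate}[i)]
\item For \emph{general} potentials, whose Fourier transform may vanish and whose tails may be barely integrable, we show that
\[
W_2(\rho(t),\cB(t))=o\big(t^{1/(d+2)}\big)\qquad\text{as }t\to\infty\,,
\]
where $W_2$ is the quadratic Wasserstein distance. Thus the rescaled density converges to $B$.
\item For potentials with a \emph{regular symbol} we show that
\[
\sup_{t\ge0}W_2(\rho(t),\cB(t))<\infty\,.
\]
This class contains the Gaussian and Bessel potentials, and \eqref{morse} for $\beta<1$, $\beta L^{d+1}<1$. If the repulsion at the origin has Newtonian strength, then also $\|\rho(t)-\cB(t)\|_1\to0$. The last statement covers the whole Morse spreading regime of \cite{LTB}.
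\end{enumerate}

Problem \eqref{agg} has no comparison principle and in general no smoothing effect, and its energy is not displacement convex. We start from the mass transport proof of the entropy--dissipation inequality for \eqref{pme} (see \cite{O,CNV}), in which the force is tested against the Brenier map onto the Barenblatt profile. For \eqref{agg} this produces an error term paired with the derivative of that map, which is only a measure. Positive semidefinite stress tensors can be paired with such a derivative, as in \cite{Se}, but attraction destroys positivity. We therefore replace the Brenier map by the \emph{Lipschitz} map of Gozlan and Juillet \cite{GJ}, and we show that the sharp constant survives the replacement. The error is then controlled by the dissipation of the Boltzmann entropy, a quantity already used in \cite{LM,BE}. The time integral of this dissipation diverges logarithmically. To obtain ii) we prove that the divergence comes entirely from long waves, which contribute little to the error.

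Some questions remain open. For potentials smoother than the Newtonian one we obtain strong convergence of $V*\rho$, but not of $\rho$. We do not determine the best rate for data centred at the origin. Potentials that are not positive definite are outside our method (see Remark \ref{nonpd}).

\smallskip
\noindent{\bf Organization of the paper.} Section \ref{prel} contains the assumptions, the notion of solution and some known facts. The main results are stated in Section \ref{main}. In Section \ref{trans} we prove the transport inequality and deduce from it a differential inequality along the flow. Cases i) and ii) are treated in Sections \ref{gen} and \ref{reg}, respectively. Appendix \ref{app} is devoted to the basic identities and to existence.

\section{Preliminary results}\label{prel}
We write $\jp x=(1+|x|^2)^{1/2}$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$. The factor $(2\pi)^{-d}$ is included in $\mathrm d\xi$. The norm of $L^2(\R^d)$ is $\|\cdot\|$, and matrices carry the Euclidean norm. The letters $C,c$ denote positive constants independent of time. We set
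\[
K_{ij}(x)=-x_j\,\partial_iV(x)\,,
\]
and we always assume that
\begin{equation}\label{V0}\tag{V0}
V\in W^{1,1}(\R^d)\ \text{is even},\quad K\in L^1(\R^d)\,,\quad \int V=1\,,\quad 0\le\hV(\xi)\le C\jp\xi^{-2}.
\end{equation}
The upper bound on $\hV$ excludes singularities stronger than the Newtonian one. Note that $K$ is even, that $\hV$ is $C^1$ away from the origin, and that
\begin{equation}\label{Khat}
\widehat K(0)=\Id\,,\qquad \widehat K(\xi)=\hV(\xi)\,\Id+\xi\otimes\nabla\hV(\xi)\quad\forall\xi\neq0\,.
\end{equation}

\subsection{Solutions}
\begin{den}\label{defsol}
A solution to \eqref{agg} is a nonnegative function $\rho$ which belongs to $L^\infty((0,T);L^1\cap L^\infty(\R^d))$ for every $T>0$ and satisfies \eqref{agg} in the sense of distributions.
\end{den}
No bound uniform in time is required. Global existence for our examples is recalled in Appendix \ref{app}. We put $v=-\nabla V*\rho$ and
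\begin{gather*}
E=\frac12\int\hV|\widehat\rho|^2\dd\xi\,,\qquad J=\int|\xi|^2\hV|\widehat\rho|^2\dd\xi\,,\\
H=\int\rho\log\rho\,,\qquad I=\int|x|^2\rho\,,\qquad P=\int\rho\,v\cdot x\,.
\end{gather*}
The next proposition is standard and is proved in Appendix \ref{app}.

\begin{pro}\label{ident}
Every solution belongs to $C([0,\infty);L^2(\R^d))$ and conserves mass and centre of mass. The functions $E,H,I$ are locally absolutely continuous, with
\[
E'=-\int\rho|v|^2\,,\qquad H'=-J\,,\qquad I'=2P\,.
\]
\end{pro}
In particular $\sqrt{I(t)}\le\sqrt{I(0)}+\sqrt{tE(0)}$. Gaussians minimize $H$ at fixed second moment, that is,
\begin{equation}\label{gauss}
H\ge-\tfrac d2\log(2\pi eI/d)\,.
\end{equation}
Consequently
\begin{equation}\label{logJ}
\int_0^tJ\dd s\le C\log(2R(t))\qquad\forall t\ge0\,.
\end{equation}

\subsection{The relative energy}
Throughout, $a=R^{-d-2}$. Along $R=R(t)$ we have $R'=aR$ and $(1/a)'=d+2$. Hence $\int_0^ta\dd s=\log R$, and $\int_0^\infty aR^{-\sigma}\dd t<\infty$ for every $\sigma>0$. For a probability density $u\in L^2(\R^d)$ with finite second moment, let
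\[
F_R(u)=\frac12\int u^2+\frac a2\int|x|^2u-F_*R^{-d}\,,\qquad F_*=\frac12\int B^2+\frac12\int|y|^2B\,.
\]
Then $F_R(B_R)=0$ and
\begin{equation}\label{tal}
\|u-B_R\|^2\le2F_R(u)\,,\qquad a\,W_2^2(u,B_R)\le2F_R(u)\,.
\end{equation}
The first inequality holds because $B_R+a|x|^2/2$ attains its minimum at every point of the support of $B_R$. The second is, after scaling, Otto's transport inequality \cite{O}.

\subsection{A mollifier}
Take $\psi\not\equiv0$ with $\widehat\psi$ real, radial, smooth and supported in $\{|\xi|<1/2\}$. Let $\eta^0$ be the multiple of $\psi^2*\jp\cdot^{-d-5}$ with unit integral. Fix $\lambda_0\ge1$ such that $\hV\ge1/2$ on $\{|\xi|\le2/\lambda_0\}$. For some $\lambda\ge\lambda_0$, to be chosen, we set
\[
\eta=\lambda^{-d}\eta^0(\cdot/\lambda)\,,\qquad b=\frac1d\int|x|^2\eta\,.
\]
The function $\eta$ is radial, and $\widehat\eta$ is supported in $\{|\xi|\le1/\lambda\}$. With constants depending on $\lambda$,
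\begin{equation}\label{eta}
c\jp x^{-d-5}\le\eta\le C\jp x^{-d-5}\,,\qquad|\nabla\eta|+\eta*\eta\le C\eta\,,\qquad\widehat\eta^{\,2}=1-b|\xi|^2+O(|\xi|^4)\,.
\end{equation}
Moreover, $x\eta=-\nabla\theta$ for a radial function $\theta$ with $0\le\theta\le C\jp x^2\eta$. Finally,
\begin{equation}\label{moll}
W_2^2(\rho,\eta*\rho)\le bd\,,\qquad\int|x|^2\,\eta*\rho=I+bd\,.
\end{equation}

\section{Main results: convergence to the Barenblatt solution}\label{main}
In this section $\rho$ is any solution to \eqref{agg}, and $\cB$ is given by \eqref{bar}.

\subsection{General potentials}
Here we require that, for some $\sigma>0$,
\begin{equation}\label{V1}\tag{V1}
V\ \text{and}\ K\ \text{are continuous},\qquad|V(x)|+|K(x)|\le C\jp x^{-d-\sigma}.
\end{equation}

\begin{thm}\label{thm1}
Assume \eqref{V0} and \eqref{V1}. Then
\[
\lim_{t\to\infty}t^{-\frac1{d+2}}\,W_2(\rho(t),\cB(t))=0\,,\qquad\lim_{t\to\infty}t^{\frac d{2(d+2)}}\,\|V*\rho(t)-\cB(t)\|=0\,.
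\]
\end{thm}
This applies, for instance, to $V=c\jp x^{-d-\sigma}$, and to $V=\omega*\omega$ for any even $\omega\in C^1_c(\R^d)$ with unit integral, of any sign.

\begin{oss}\label{nonpd}
The condition $\hV\ge0$ cannot simply be dropped. Under \eqref{V1}, $|E|$ is bounded by a constant times the largest mass contained in a unit cube. The first limit above therefore forces $E(t)\to0$, which is impossible if $E(0)<0$. Data with negative energy exist whenever $V(0)<0$, and this is compatible with $\int V=1$ and with repulsion at short distances.
\end{oss}

\subsection{Potentials with a regular symbol}
Here we require that $\jp x^4K\in L^1(\R^d)$, that $\hV$ is smooth and positive, and that for every multi-index $\gamma$
\begin{equation}\label{V2}\tag{V2}
|\partial^\gamma\hV|\le C_\gamma\,\big(1+|\log\hV|\big)^{|\gamma|/2}\,\hV\qquad\text{in }\R^d\,.
\end{equation}
We refer to all these requirements as \eqref{V2}. The potential may now be unbounded.

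\begin{thm}\label{thm2}
Assume \eqref{V0} and \eqref{V2}. Then
\begin{equation}\label{rate}
W_2(\rho(t),\cB(t))\le C\,,\qquad\|V*\rho(t)-\cB(t)\|\le C\,(1+t)^{-1/2}\qquad\forall t\ge0\,.
\end{equation}
\end{thm}

\begin{thm}\label{thm3}
Assume \eqref{V0}, \eqref{V2} and $\hV\ge c\jp\xi^{-2}$. Then
\[
\lim_{t\to\infty}\|\rho(t)-\cB(t)\|_1=0\,,\qquad\sup_{t>0}\int_t^{2t}\|\rho(s)-\cB(s)\|^2\dd s<\infty\,.
\]
\end{thm}

\begin{oss}
In self-similar variables both bounds in \eqref{rate} give the rate $t^{-1/(d+2)}$. Since the centre of mass is conserved, $W_2(\rho(t),\cB(t))\ge|\int x\rho_0|$ for all $t$. So the first bound is optimal for every admissible potential and every datum that is not centred at the origin.
\end{oss}

\begin{oss}
The Gaussian and the Bessel kernel satisfy \eqref{V0} and \eqref{V2}. For \eqref{morse}, $\hV$ is a positive multiple of
\[
\jp\xi^{-d-1}-\beta L^{d+1}\jp{L\xi}^{-d-1}.
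\]
The ratio of the second term to the first lies between $\beta$ and $\beta L^{d+1}$. If both numbers are smaller than $1$, then $\hV$ is comparable to $\jp\xi^{-d-1}$, and \eqref{V0}, \eqref{V2} hold. Theorem \ref{thm3} applies to these Morse potentials for $d=1$, and to the Bessel kernel for every $d$.
\end{oss}

\section{A transport inequality with Lipschitz test fields}\label{trans}
The sharp entropy--dissipation inequality for \eqref{pme} reads $a^{-1}\int u|\nabla u+ax|^2\ge2F_R(u)$. Its left-hand side is the supremum, over vector fields $\zeta$, of the left-hand side of \eqref{lip} below. We show that fields with a universal Lipschitz constant are enough, and that a remainder is left over.

\begin{thm}\label{thmlip}
There exists $c_0=c_0(d)>0$ with the following property. For every $R>0$ and every probability density $u\in L^2(\R^d)$ with finite second moment, there is a Lipschitz field $\zeta:\R^d\to\R^d$ such that $|D\zeta|\le(d+1)\sqrt d$ and
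\begin{equation}\label{lip}
\int u^2\dv\zeta-2a\int u\,x\cdot\zeta-a\int u|\zeta|^2\ge2F_R(u)+c_0\int u^2|D\zeta|^2\,.
\end{equation}
\end{thm}

\subsection{Construction of the field}
We use the main theorem of \cite{GJ}, which gives the following. Let $\mu,\nu$ be probability measures on $\R^d$ with finite second moments. The minimum of $\mathbb E\,|X-\mathbb E[Y|X]|^2$ over couplings $(X,Y)$ of $\mu$ and $\nu$ is attained. At a minimizer $\mathbb E[Y|X]=\nabla\varphi(X)$, where $\varphi\in C^1(\R^d)$ is convex and $\nabla\varphi$ is $1$-Lipschitz.

\begin{proof}[Proof of Theorem \ref{thmlip}]
Put $\Lambda=d+2$. Let $(X,Y)$ minimize $\mathbb E\,|\Lambda X-\mathbb E[Y|X]|^2$ among couplings of $u$ and $B_R$. Then $\mathbb E[Y|X]=T(X)$, where $T$ is the gradient of a convex function and is $\Lambda$-Lipschitz. Thus $A=DT$ is symmetric and $0\le A\le\Lambda\Id$ almost everywhere. By Jensen's inequality,
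\begin{equation}\label{jensen}
\int u|T|^2\le\int|y|^2B_R\,.
\end{equation}
Let $U$ be the set where $A$ exists and all its eigenvalues are smaller than $\Lambda$. We claim that
\begin{equation}\label{det}
Y=T(X)\quad\text{almost surely on }\{X\in U\}\,.
\end{equation}
Set $S(x)=\Lambda x-T(x)$. The conditional mean is an affine function of the law of the coupling. Taking convex combinations with any other coupling and differentiating, we find that $(X,Y)$ maximizes $\mathbb E[S(X)\cdot Y]$. Every coupling of $S_\#u$ and $B_R$ lifts to a coupling of $u$ and $B_R$. Hence $(S(X),Y)$ is optimal for the quadratic cost, and so $Y\in\partial\phi(S(X))$ almost surely for some convex function $\phi$ (see \cite[Theorem 2.12]{Vi}). The set $N$ where $\partial\phi$ has more than one element is Lebesgue null. Since $\det DS>0$ on $U$, the area formula shows that $U\cap S^{-1}(N)$ is null too. Therefore $Y$ is a function of $X$ on $\{X\in U\}$, and \eqref{det} follows.

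By \eqref{det}, $T_\#(u\mathbf 1_U)\le B_R$. The image under $T$ of $\{\det A=0\}$ is null, so $u=0$ almost everywhere on $U\cap\{\det A=0\}$. On $U_+=U\cap\{\det A>0\}$ the map $T$ is injective, because it is constant on any segment whose endpoints have the same image. The area formula now gives $u\le B_R(T)\det A$ almost everywhere on $U_+$, whence
\begin{equation}\label{MA}
\int_{U_+}\frac{u^2}{\det A}\le\int_{U_+}B_R(T)^2\det A\le\int B_R^2\,.
\end{equation}

Take $\zeta(x)=T(x)-x$, so that $-2x\cdot\zeta-|\zeta|^2=|x|^2-|T|^2$. By \eqref{jensen} and \eqref{MA}, the left-hand side of \eqref{lip} is at least
\[
2F_R(u)+\int u^2(\tr A-d-1)+\int_{U_+}\frac{u^2}{\det A}\,.
\]
Outside $U$ we have $\tr A-d-1\ge1\ge c_0|A-\Id|^2$. On $U_+$ let $s_i\in(0,\Lambda)$ be the eigenvalues of $A$. The inequality $1/r\ge1-\log r$ yields
\[
\tr A-d-1+\frac1{\det A}\ge\sum_{i=1}^d(s_i-1-\log s_i)\ge c_0|A-\Id|^2\,.
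\]
This proves \eqref{lip}.
\end{proof}

\subsection{A differential inequality}
From now on $u=\eta*\rho$ and $R=R(t)$. We follow the quantity
\[
Z=\frac Ea+\frac I2-F_*R^2\,,
\]
which does not depend on $\eta$. By \eqref{moll},
\begin{equation}\label{ZF}
2aZ+abd=2F_R(u)+2E-\|u\|^2\,.
\end{equation}
Call a measurable matrix field $G$ \emph{admissible} if $|G|\le(d+1)\sqrt d$, and put $\widetilde G=\eta*G$. For an integrable matrix kernel $M$ and $f,g\in L^2(\R^d)$ define
\begin{equation}\label{Q}
\begin{aligned}
Q_M(f,g)&=\int_0^1\!\!\iint M(z):\widetilde G(y+sz)\,f(y)\,g(y+z)\dd y\dd z\dd s\\
&=\int_0^1\!\!\iiint\eta(w)\,M(z):G(x)\,f(x+p)\,g(x+q)\dd x\dd w\dd z\dd s\,,
\end{aligned}
\end{equation}
where $p=w-sz$ and $q=p+z$. Clearly $|Q_M(f,g)|\le C\|M\|_1\|f\|\|g\|$, and $Q_M$ is symmetric if $M$ is even. If $G=D\zeta$, then symmetrization gives the weak form of the Irving--Kirkwood stress formula:
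\begin{equation}\label{IK}
2\int\rho\,v\cdot(\eta*\zeta)=-\iint\nabla V(z)\cdot\big[\eta*\zeta(y+z)-\eta*\zeta(y)\big]\rho(y)\rho(y+z)\dd y\dd z=Q_K(\rho,\rho)\,.
\end{equation}

\begin{lem}\label{lemZ}
Assume \eqref{V0}. For almost every $t$ there is an admissible $G$ such that
\begin{equation}\label{dZ}
Z'\le\cR_0-abd+|\cR_1|+|\cR_2|-c_0\|uG\|^2\,,
\end{equation}
where
\[
\cR_0=(d+2)E-P-\|u\|^2,\quad\cR_1=Q_K(\rho,\rho)-\int u^2\tr G\,,\quad\cR_2=2a\int(\theta*\rho)\tr G\,.
\]
\end{lem}
\begin{proof}
Proposition \ref{ident} gives
\[
Z'=-\frac1a\int\rho|v|^2+(d+2)E+P-2F_*R^{-d}=-\frac1a\int\rho|v-ax|^2+2aZ+dE-P\,.
\]
Let $\zeta$ be the field given by Theorem \ref{thmlip} for $u$ and $R$, and let $G=D\zeta$. By the inequalities of Young and Jensen,
\[
\frac1a\int\rho|v-ax|^2\ge2\int\rho\,(v-ax)\cdot(\eta*\zeta)-a\int u|\zeta|^2\,.
\]
Since $x\eta=-\nabla\theta$, we have $\int\rho\,x\cdot(\eta*\zeta)=\int u\,x\cdot\zeta-\int(\theta*\rho)\tr G$. By \eqref{IK} and \eqref{lip}, the right-hand side of the last display is therefore at least $2F_R(u)+c_0\|uG\|^2+\cR_1+\cR_2$. We conclude by \eqref{ZF}.
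\end{proof}
Note that $|\cR_2|\le Ca$. We always eliminate $G$ from \eqref{dZ} before integrating, so its measurability in time plays no role.

\section{Asymptotic behaviour for general potentials: proofs}\label{gen}
The entropy dissipation $J$ does not control the frequencies at which $\hV$ vanishes. These are minima of $\hV$, so by \eqref{Khat} the symbol $\widehat K$ vanishes there as well. The next lemma rests on this observation.

\begin{lem}\label{soft}
Assume \eqref{V0} and \eqref{V1}. For every $\delta>0$ there are $\lambda\ge\lambda_0$ and $C_\delta$ such that, for all admissible $G$ and for both $M=K$ and $M=V\Id$,
\[
\Big|Q_M(\rho,\rho)-\int u^2\tr G\Big|\le\delta E+C_\delta J\,.
\]
\end{lem}
\begin{proof}
For $k\in\mathbb Z^d$ let $m_k$ be the mass of $\rho$ in $k+[0,1]^d$, and let $\|\Phi\|_*=\sum_k\sup_{k+[0,1]^d}|\Phi|$. Using the positive mollifier with $\lambda=\lambda_0$ we get $\sum m_k^2\le C\|\eta*\rho\|^2\le CE$. Hence
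\begin{equation}\label{wiener}
\iint|\Phi(x-y)|\,\rho(x)\rho(y)\dd x\dd y\le C\|\Phi\|_*E\,,
\end{equation}
where $C$ depends only on $d$ and $V$.

By \eqref{V1} and dominated convergence, $\|M-M*\phi\|_*$ can be made arbitrarily small with an even approximate identity $\phi$ such that $\widehat\phi\in C_c^\infty(\R^d)$. Moreover,
\[
|\widetilde G(y+sz)-\widetilde G(y)|\le C\min(1,|z|/\lambda)
\]
with $C$ independent of $\lambda$, and $\|\,|M|\min(1,|z|/\lambda)\|_*\to0$ as $\lambda\to\infty$. By \eqref{wiener} we can thus fix $\phi$ and $\lambda$ so that
\[
\Big|Q_M(\rho,\rho)-\int\rho\,\widetilde G:(M*\phi*\rho)\Big|\le\frac\delta2E\,.
\]
In the rest of the proof constants may depend on $\phi$ and $\lambda$. With $\Psi=M*\phi*\rho-u\,\Id$, it remains to estimate
\begin{equation}\label{three}
\int\rho\,\widetilde G:\Psi+\int(\rho-u)\,u\tr\widetilde G+\int(\eta*u^2-u^2)\tr G\,.
\end{equation}

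The third term is bounded by $C\|\nabla u^2\|_1\le C\sqrt{EJ}$. The function $u\tr\widetilde G$ has spectrum in $\{|\xi|\le2/\lambda\}$, where $|1-\widehat\eta|^2\le C|\xi|^2\hV$. So the second term is also bounded by $C\sqrt{EJ}$.

By \eqref{wiener}, $\|f*\rho\|^2\le C_fE$ for every Schwartz function $f$. Thus $\int_\Omega|\widehat\rho|^2\dd\xi\le C_\Omega E$ for every compact set $\Omega$. As $\widetilde G:\Psi$ has spectrum in a fixed compact set, the first term is bounded by $C\sqrt E\,\|\Psi\|$. The symbol $\widehat M\widehat\phi-\widehat\eta\,\Id$ of the map $\rho\mapsto\Psi$ is continuous, has compact support, and vanishes wherever $|\xi|^2\hV$ does. For every $\varepsilon>0$ its squared norm is therefore at most $\varepsilon+C_\varepsilon|\xi|^2\hV$ on its support. This gives $\|\Psi\|^2\le C\varepsilon E+C_\varepsilon J$. Choosing $\varepsilon$ small and using Young's inequality, we bound the modulus of \eqref{three} by $\delta E/2+C_\delta J$.
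\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $G=\Id$ we have $Q_K(\rho,\rho)=2P$ and $Q_{V\Id}(\rho,\rho)=2dE$. Since
\[
\cR_0=\tfrac{d+2}2\,(2E-\|u\|^2)-\tfrac12\,(2P-d\|u\|^2)\,,
\]
Lemma \ref{soft} controls both $\cR_0$ and $\cR_1$. Hence, for every $\delta\in(0,1)$, Lemma \ref{lemZ} with a suitable $\lambda$ gives
\[
Z'\le\delta E+C_\delta(J+a)\le\delta aZ+\delta F_*aR^2+C_\delta(J+a)\,.
\]
We multiply by $R^{-\delta}$, integrate and use \eqref{logJ}, obtaining $Z\le\delta F_*R^2+C_\delta R^\delta\log(2R)$. As $\delta$ is arbitrary,
\begin{equation}\label{limsup}
\limsup_{t\to\infty}R^{-2}Z\le0\,.
\end{equation}
In particular $E\le CR^{-d}$.

Given $\varepsilon>0$, choose $\lambda$ so large that $\widehat\eta^{\,2}\le(1+\varepsilon)\hV$. Then $\|u\|^2-2E\le2\varepsilon E$. By \eqref{ZF} and \eqref{limsup}, $\limsup R^dF_R(u)\le C\varepsilon$ with $C$ independent of $\varepsilon$. From \eqref{tal} and \eqref{moll} we infer that $\limsup R^{-2}W_2^2(\rho,B_R)\le C\varepsilon$. This proves the first limit.

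Let $\mu_t=R^d\rho(R\,\cdot,t)$. We have shown that $\mu_t\to B$ in $W_2$. So $\widehat\mu_t\to\widehat B$ pointwise and the second moments converge. Now \eqref{limsup} reads
\[
\limsup_{t\to\infty}\int\hV(\xi/R)\,|\widehat\mu_t|^2\dd\xi\le\|B\|^2\,.
\]
It follows that $\hV(\cdot/R)^{1/2}\widehat\mu_t\to\widehat B$ strongly in $L^2$. Since $\hV(\cdot/R)$ is bounded and tends to $1$ pointwise, also $\hV(\cdot/R)\widehat\mu_t\to\widehat B$ in $L^2$. This is the second limit.
\end{proof}

\section{Asymptotic behaviour for potentials with a regular symbol: proofs}\label{reg}
In this section \eqref{V0} and \eqref{V2} hold. For $|\xi|\le1$ we have $\hV\ge1-C|\xi|^2$ and $(\widehat{\eta^0})^2\le1-c|\xi|^2$. We can therefore fix $\lambda$, once and for all, so that
\begin{equation}\label{gap}
\hV-\widehat\eta^{\,2}\ge c\min(1,|\xi|^2)\,\hV\qquad\text{in }\R^d\,.
\end{equation}

By \eqref{V2} the function $\omega=(1+|\log\hV|)^{1/2}$ is Lipschitz. In particular
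\begin{equation}\label{gradV}
|\nabla\hV|\le C\jp\xi\hV\,.
\end{equation}
For $\xi$ within a fixed distance of $k$ we also get $|\log\hV(\xi)-\log\hV(k)|\le C\omega(k)$. Moreover $e^{C\omega}\le C_\varepsilon\hV^{-\varepsilon}$ for every $\varepsilon>0$. Hence, for such $\xi$ and with constants depending on $\varepsilon$ and on the distance,
\begin{equation}\label{slow}
\hV(\xi)\ge c\,\hV(k)^{1+\varepsilon}\,,\qquad|\partial^\gamma\hV(\xi)|\le C_\gamma\hV(k)^{1-\varepsilon}\,.
\end{equation}

For $\ell\ge1$ we introduce the part of $J$ carried by wavelengths below $\ell$, and the associated error:
\[
J_\ell=\int\min(1,\ell^2|\xi|^2)\,|\xi|^2\hV|\widehat\rho|^2\dd\xi\,,\qquad\cE=J_\ell+\ell^{-4}E\,.
\]
Clearly $J_1\le J_\ell\le J$.

\begin{lem}\label{hard}
There is a constant $C$ such that, for every $\ell\ge1$ and every admissible $G$,
\[
|\cR_1|\le C\,\Theta\,,\qquad\text{where }\ \Theta=\sqrt\cE\,\big(\|uG\|+\sqrt\cE\big)\,.
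\]
\end{lem}
\begin{proof}
Put $f=\rho-u$ and $g=\rho+u$. By symmetry $Q_K(\rho,\rho)=Q_K(u,u)+Q_K(f,g)$, so the lemma follows from Claims 2 and 3 below.

\smallskip
\noindent{\bf Claim 1:} \emph{For every $p\in\R^d$,}
\begin{equation}\label{shift}
\int|G|\,|u(\cdot+p)-u|^2\le C\jp p^4\Theta\,,\qquad\|u(\cdot+p)\,G\|\le C\jp p^2\big(\|uG\|+\sqrt\cE\big)\,.
\end{equation}
The second bound follows from the first, as $G$ is bounded. By integration along a segment, the first follows from
\begin{equation}\label{shift2}
\int|G|\,|\nabla u(\cdot+p)|^2\le C\jp p^2\Theta\,.
\end{equation}
Let $u_\ell=\ell^{-d}\eta(\cdot/\ell)*u$. Since $|1-\widehat\eta(\ell\xi)|\le C\min(1,\ell^2|\xi|^2)$ and $\widehat\eta^{\,2}\le\hV$,
\[
\|\nabla(u-u_\ell)\|^2+\ell^{-2}\|u-u_\ell\|^2\le CJ_\ell\,.
\]
So it suffices to prove \eqref{shift2} with $\nabla u_\ell$ in place of $\nabla u$. By \eqref{eta}, $|\nabla u_\ell|\le C\ell^{-1}u_\ell$. If $|p|>\ell$, the integral is at most $C\ell^{-2}E\le C|p|^2\ell^{-4}E$. If $|p|\le\ell$, then $u_\ell(\cdot+p)\le Cu_\ell$, and the integral is at most
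\[
C\ell^{-2}\int|G|\,u_\ell^2\le C\ell^{-2}\|u\|\,\|uG\|+C\ell^{-2}\|u-u_\ell\|^2\le C\Theta\,.
\]

\smallskip
\noindent{\bf Claim 2:} $\big|Q_K(u,u)-\int u^2\tr G\big|\le C\Theta$.

\noindent Write $\delta_pu=u(\cdot+p)-u$. In the second line of \eqref{Q} we expand
\[
u(\cdot+p)\,u(\cdot+q)=u^2+u\,(p+q)\cdot\nabla u+u\,r_{p,q}+\delta_pu\,\delta_qu\,,
\]
where $\|r_{p,q}\|\le(|p|^2+|q|^2)\|D^2u\|$ and $\|D^2u\|^2\le J_1$. The first term contributes $\int u^2\tr G$, because $\int K=\Id$. The second contributes zero, because $\eta$ and $K$ are even and $p+q=2w+(1-2s)z$. By \eqref{shift}, the last two contribute at most
\[
C\Theta\iint\jp w^4\eta(w)\,\jp z^4|K(z)|\dd w\dd z\le C\Theta\,.
\]

\smallskip
\noindent{\bf Claim 3:} $|Q_K(f,g)|\le C\Theta$.

\noindent Take $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\mathbb Z^d}\chi(\cdot-k)=1$. Define $f_k$ by $\widehat f_k=\chi(\cdot-k)\widehat f$, and $g_k$ likewise. Set
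\[
\alpha_k^2=\int_{k+(-1,1)^d}\jp\xi^2\hV|\widehat f|^2\dd\xi\,,\qquad\text{so that}\quad\sum_k\alpha_k^2\le CJ_1\le C\cE\,.
\]
Since $\widetilde G$ has spectrum in the unit ball, $Q_K(f_k,g_l)=0$ unless $|k+l|\le C_d$, for a dimensional constant $C_d$. For such pairs and $s\in[0,1]$, the bounded function
\[
z\mapsto\int\widetilde G(x)\,f_k(x-sz)\,g_l(x+(1-s)z)\dd x
\]
has spectrum within a fixed distance of $-k$. Therefore $Q_K(f_k,g_l)=Q_{K_k}(f_k,g_l)$, where $\widehat K_k=\widetilde\chi(\cdot-k)\widehat K$ and $\widetilde\chi\in C_c^\infty(\R^d)$ is a fixed function equal to $1$ on a large ball.

We use \eqref{slow} with $\varepsilon=1/(4d+3)$. Together with \eqref{Khat} it gives
\[
\int\jp z^2|K_k|\dd z\le C\jp k\hV(k)^{1-\varepsilon}\,,\qquad\|f_k\|\le C\alpha_k\jp k^{-1}\hV(k)^{-\frac{1+\varepsilon}2}\,.
\]
As $\hV$ is even, $\|f_l\|$ obeys the same bound with $\alpha_l$ in place of $\alpha_k$. There is $k_0$ such that $g_l=f_l$ whenever $|k|\ge k_0$, because $\widehat u$ has compact support. Thus
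\begin{equation}\label{b1}
|Q_K(f_k,g_l)|\le C\jp k^{-1}\hV(k)^{-2\varepsilon}\alpha_k\alpha_l\qquad\text{if }|k|\ge k_0\,.
\end{equation}
A second estimate uses $\rho\ge0$. The inverse Fourier transform of $\chi(\cdot-l)$ is bounded in modulus by $C\eta$, uniformly in $l$. Hence $|g_l|\le Cu$ by \eqref{eta}. The second line of \eqref{Q} and \eqref{shift} then give, for every $k$,
\begin{equation}\label{b2}
|Q_K(f_k,g_l)|\le C\,\hV(k)^{2d\varepsilon}\,\alpha_k\,\big(\|uG\|+\sqrt\cE\big)\,,
\end{equation}
since $(1-3\varepsilon)/2=2d\varepsilon$.

We apply \eqref{b1} when $|k|\ge k_0$ and $\hV(k)^{2\varepsilon}\ge\jp k^{-1}$. These terms add up to at most $C\cE$. For all other $k$ we have $\hV(k)^{2d\varepsilon}\le C\jp k^{-d}$, which is square summable. By \eqref{b2} and the Cauchy--Schwarz inequality, the remaining terms add up to at most $C\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
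By \eqref{Khat}, $2P=\int(d\hV+\xi\cdot\nabla\hV)|\widehat\rho|^2\dd\xi$. Hence
\[
\cR_0-bJ=\int\Big(\hV-\tfrac12\,\xi\cdot\nabla\hV-\widehat\eta^{\,2}-b|\xi|^2\hV\Big)|\widehat\rho|^2\dd\xi\,.
\]
The quadratic Taylor term of $\hV$ cancels in $\hV-\frac12\xi\cdot\nabla\hV$. So, by \eqref{eta}, the bracket is $O(|\xi|^4)$ for $|\xi|\le1$. By \eqref{gradV} it is $O(|\xi|^2\hV)$ for $|\xi|\ge1$. It follows that $\cR_0\le bJ+CJ_1$.

Let $h=H+d\log R$, so that $h'=da-J$. Lemmas \ref{lemZ} and \ref{hard} give, for almost every $t$ and every $\ell\ge1$,
\begin{equation}\label{master}
(Z+bh)'\le C\big(J_\ell+\ell^{-4}E\big)+|\cR_2|-\frac{c_0}2\|uG\|^2\,.
\end{equation}
On the other hand, \eqref{ZF} and \eqref{gap} give
\begin{equation}\label{coer}
2F_R(u)+c\int\min(1,|\xi|^2)\,\hV|\widehat\rho|^2\dd\xi\le a\,(2Z+bd)\,.
\end{equation}

\smallskip
\noindent{\bf Claim 1:} \emph{For all $t\ge0$,}
\[
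I\le CR^2\,,\qquad E\le CR^{-d}\,,\qquad h\ge-C\,,\qquad\|u-B_R\|^2\le Ca\log(2R)\,.
\]
Letting $\ell\to\infty$ in \eqref{master} we get $Z'\le C(J+a)$. By \eqref{logJ}, $Z\le C\log(2R)$. The first two bounds follow from the definition of $Z$, the third from \eqref{gauss}, and the fourth from \eqref{coer} and \eqref{tal}.

\smallskip
From now on $\ell=R^{3/4}$.

\smallskip
\noindent{\bf Claim 2:} \emph{We have $\int_0^\infty J_\ell\dd t<\infty$, and $h(t)$ has a finite limit as $t\to\infty$.}

\noindent Consider the seminorm given by $[f]^2=\int(1-\ell^2|\xi|^2)_+|\xi|^2|\widehat f|^2\dd\xi$. By \eqref{gap}, $J-J_\ell\ge[u]^2$. Since $\nabla B=-y\,\mathbf 1_{\{|y|<r_0\}}$, we have $B\in H^{5/4}(\R^d)$ and
\[
\|\nabla B\|^2=-\int y\cdot\nabla B=d\,.
\]
Using $\min(1,R^{-1/2}|\xi|^2)\le R^{-1/8}|\xi|^{1/2}$, we obtain
\[
da\ge[B_R]^2=a\int(1-R^{-1/2}|\xi|^2)_+|\xi|^2|\widehat B|^2\dd\xi\ge a\,(d-CR^{-1/8})\,.
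\]
By Claim 1, $[u-B_R]\le\ell^{-1}\|u-B_R\|\le C\sqrt a\,R^{-1/8}$. Hence $J-J_\ell\ge a(d-CR^{-1/8})$, that is,
\[
h'+J_\ell\le CaR^{-1/8}\,.
\]
The right-hand side is integrable on $(0,\infty)$ and $h$ is bounded below. The claim follows.

\smallskip
\noindent{\bf Claim 3:} $|\cR_2|\le\frac{c_0}2\|uG\|^2+CaR^{-2/(d+3)}$.

\noindent Let $r\ge1$. We have $\theta\le Cr^2\eta$ on $\{|z|\le r\}$, and $\int_{|z|>r}\theta\le Cr^{-2}$. By Claim 1, the mass of $u$ outside the ball of radius $r^2R$ is at most $Cr^{-4}$. Therefore
\[
\int(\theta*\rho)|G|\le Cr^2\int u|G|+Cr^{-2}\le Cr^{d+2}R^{d/2}\|uG\|+Cr^{-2}\,.
\]
Since $aR^d=R^{-2}$, Young's inequality gives
\[
|\cR_2|\le\frac{c_0}2\|uG\|^2+Ca\,\big(r^{2d+4}R^{-2}+r^{-2}\big)\,.
\]
It remains to take $r=R^{1/(d+3)}$.

\smallskip
By Claim 1, $\ell^{-4}E\le CaR^{-1}$. Together with Claims 2 and 3, this shows that the right-hand side of \eqref{master} is bounded above by an integrable function of time. So $Z+bh\le C$, and thus $Z\le C$. Now \eqref{coer}, \eqref{tal} and \eqref{moll} give $W_2(\rho,B_R)\le C$ and $\|u-B_R\|^2\le Ca$. Finally, $(\hV-\widehat\eta)^2\le C\min(1,|\xi|^2)\hV$, so \eqref{coer} also gives $\|V*\rho-u\|^2\le Ca$. As $a\le(1+t)^{-1}$, the proof is complete.
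\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The lower bound on $\hV$ gives $\|\rho-u\|^2\le CJ_1$. In the previous proof we showed that $\int_0^\infty J_1\dd t<\infty$ and $\|u-B_R\|^2\le Ca$. The second assertion follows.

Let again $\mu_t=R^d\rho(R\,\cdot,t)$, so that $h(t)=\int\mu_t\log\mu_t$. By the second assertion, $\mu_{t_n}\to B$ in $L^2$ along some sequence $t_n\to\infty$. On the support of $B$ this implies convergence of the entropies. Outside it we use $\mu\log\mu\le\mu^2$. Since $h$ has a limit, we deduce that $\lim_{t\to\infty}h(t)\le\int B\log B$.

Let $\Gamma$ be the standard Gaussian density and $B^\varepsilon=(1-\varepsilon)B+\varepsilon\Gamma$, with $\varepsilon\in(0,1)$. The function $\log B^\varepsilon$ is continuous with quadratic growth, and $\mu_t\to B$ in $W_2$ by Theorem \ref{thm2}. The Csisz\'ar--Kullback--Pinsker inequality then yields
\[
\limsup_{t\to\infty}\frac12\|\mu_t-B^\varepsilon\|_1^2\le\lim_{t\to\infty}\Big(h(t)-\int\mu_t\log B^\varepsilon\Big)\le\int B\log\frac B{B^\varepsilon}\le-\log(1-\varepsilon)\,.
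\]
Letting $\varepsilon\to0$ we obtain $\|\rho(t)-\cB(t)\|_1=\|\mu_t-B\|_1\to0$.
\end{proof}

\appendix
\section{Basic identities and existence of solutions}\label{app}

\begin{proof}[Proof of Proposition \ref{ident}]
By \eqref{V0}, $v$ is bounded in $L^\infty\cap H^1(\R^d)$ on bounded time intervals. Testing with truncations of $1$, $x$ and $|x|^2$ gives the conservation laws and $I'=2P$. Here $\int\rho v=0$ because $\nabla V$ is odd.

Both $\rho$ and $\rho_t=-\dv(\rho v)$ are bounded in $H^{-1}$ on bounded time intervals. Convolution with $V$ is symmetric and maps $H^{-1}$ boundedly into $H^1$. Hence $E'=\langle\rho_t,V*\rho\rangle=-\int\rho|v|^2$.

By the commutator lemma of \cite{DL}, bounded solutions of a continuity equation with such a velocity are renormalized, up to the endpoints of any time interval. Thus, for $\Phi\in C^1([0,\infty))$ with $\Phi(0)=0$,
\[
\frac{\mathrm d}{\mathrm dt}\int\Phi(\rho)=\int\big(\Phi(\rho)-\rho\,\Phi'(\rho)\big)\dv v\,.
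\]
The choice $\Phi(r)=r^2$ gives strong continuity in $L^2$. Next take $\Phi(r)=r\log(r+\varepsilon)$ and let $\varepsilon\to0$. This is allowed because $\rho$ is bounded with finite second moment and $\rho\dv v$ is integrable. We obtain $H'=-\int\rho\dv v=-J$.
\end{proof}

Solutions exist for all our data if $\Delta V\le C$ in the sense of distributions. This holds for Gaussians, for the examples following Theorem \ref{thm1}, and for \eqref{morse} with $\beta<1$. Indeed, let $V_n$ be a mollification of $V$, and solve the corresponding problem by characteristics. Since $\dv v_n\ge-C$, we have $\|\rho_n(t)\|_\infty\le e^{Ct}\|\rho_0\|_\infty$. So $v_n$ is uniformly bounded on bounded time intervals, and a subsequence of $\rho_n(t)$ converges weakly$^*$ in $L^\infty$ for every $t$. As $\nabla V_n\to\nabla V$ in $L^1$, the velocities converge pointwise, and the limit is a solution.

For the Bessel kernel the equation reads $\rho_t+v\cdot\nabla\rho=\rho\,(V*\rho-\rho)$. The supremum of $\rho$ does not increase, and global existence is well known (see e.g.\ \cite{MZ} for $d=2$).

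\end{document}
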